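\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\ove{\overline}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Green functions of generic manifolds]{Sharp regularity thresholds for the Green function of a generic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We determine how smooth a generic submanifold of $\C^n$ must be for its pluricomplex Green function to have the best H\"older exponent. For closed manifolds of class $C^{1,\omega}$, Lipschitz continuity is guaranteed if and only if $\int_0^1\omega(t)\,dt/t<\infty$. For Lipschitz domains in generic $C^{1,\omega}$ manifolds of codimension at least two, the exponent $1/2$ is guaranteed if and only if $\int_0^1\omega(t)^2\,dt/t<\infty$. In particular the conjecture of Sadullaev and Zeriahi holds in every class $C^{1,\alpha}$ and fails in the class $C^1$. We also find the best exponent for manifolds which are locally Lipschitz graphs with constant less than one.

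\section{Introduction and statement of the main result}

A real $C^1$ submanifold $M\subset\C^n$ is {\it generic} if each of its tangent spaces spans $\C^n$ over $\C$. The pluricomplex Green function of a compact set $E\subset\C^n$ is
$$
V_E(z):=\sup\{u(z): u\in\mathcal L(\C^n),\ u\le 0\text{ on }E\},
$$
where $\mathcal L(\C^n)$ consists of the plurisubharmonic ($psh$) functions with $u(z)\le\log^+|z|+O(1)$.

Edigarian and Wiegerinck [EW10] proved a non-thinness theorem which implies that $V_M$ is continuous when $M$ is a compact generic $C^1$ submanifold without boundary. Sadullaev and Zeriahi [SZ16] proved that $V_M$ is Lipschitz when $M$ is of class $C^2$. They conjectured that $V_{\ove D}$ is H\"older continuous of order $1/2$ for a smoothly bounded domain $D\Subset M$, and they left open its continuity when $\partial D$ is of class $C^1$. Building on Vu's work [Vu18], Marinescu and Vu [MV22, \S3.2] proved the conjecture for manifolds of class $C^5$ with nondegenerate piecewise $C^5$ boundary. These proofs use analytic discs attached to $M$, obtained from Bishop's equation. For H\"older regularity of extremal functions on compact complex manifolds, see [Ng23], [Ah26].

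Our aim is to find the exact amount of smoothness that is needed. A {\it modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. A submanifold is of class $C^{1,\omega}$ if it has local parametrizations $\psi$ with $\|D\psi(x)-D\psi(x')\|\le C\omega(|x-x'|)$. A compact part of a $C^1$ submanifold is of class $C^{1,\omega}$ for some $\omega$. We also consider less regular manifolds. We call $M$ an {\it $L$-Lipschitz generic manifold} of dimension $m$ if near each of its points, in suitable complex affine coordinates $z=x+iy$, $y=(y',y'')\in\R^{2n-m}\times\R^{m-n}$, it is a graph $y'=h(x,y'')$ with Euclidean Lipschitz constant at most $L$.

\vskip 0.2cm
\noindent{\bf Main theorem.} {\it Let $n\le m\le 2n-1$ and let $\omega$ be a modulus. All manifolds below are $m$-dimensional submanifolds of $\C^n$, and $r=|z-w|\in(0,1]$.

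\smallskip
\noindent{\rm(A)} If $M$ is compact, generic, of class $C^{1,\omega}$ and without boundary, then
\begin{equation}\label{A}
|V_M(z)-V_M(w)|\le C\,r\exp\Big(C\int_r^1\omega(t)\frac{dt}t\Big).
\end{equation}
Hence $V_M$ is Lipschitz if $\int_0^1\omega(t)\,dt/t<\infty$. If this integral diverges, there is such an $M$ for which $V_M$ is not Lipschitz.

\smallskip
\noindent{\rm(B)} If $M$ is generic and of class $C^{1,\omega}$, and $D\Subset M$ is a domain with Lipschitz boundary, then
\begin{equation}\label{B}
|V_{\ove D}(z)-V_{\ove D}(w)|\le C\,r^{1/2}\exp\Big(C\int_r^1\omega(t)^2\frac{dt}t\Big).
\end{equation}
Hence $V_{\ove D}$ is H\"older continuous of order $1/2$ if $\int_0^1\omega(t)^2dt/t<\infty$. If this integral diverges and $m\le 2n-2$, there is such a pair $(M,D)$, with $\partial D$ of class $C^1$, for which $V_{\ove D}$ is not H\"older continuous of order $1/2$. If $m=2n-1$, the order $1/2$ holds for every $\omega$.

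\smallskip
\noindent{\rm(C)} If $M$ is a compact $L$-Lipschitz generic manifold with $0<L<1$, then $V_M$ is H\"older continuous of order
$$\frac{\pi}{\pi+2\arctan L}.$$
For every $n$ and $L$ there is an example, with $m=n$, in which no larger order holds.}
\vskip 0.2cm

Thus both the theorem and the conjecture of [SZ16] hold in every class $C^{1,\alpha}$, $\alpha>0$. In the class $C^1$ one gets all orders below $1$ in (A) and all orders below $1/2$ in (B). So closed $C^1$ domains are pluriregular, but both endpoints can fail. By the Bernstein--Walsh and Cauchy inequalities, the two integral conditions give the Markov inequalities $\|\nabla P\|_M\le Cd\|P\|_M$ and $\|\nabla P\|_{\ove D}\le Cd^2\|P\|_{\ove D}$ for polynomials of degree $d$. The local estimate behind (C) cannot be extended to $L=1$, since the graph $y=(-x_2,x_1)$ is a complex line in $\C^2$.

For $n=1$ the theorem belongs to the classical theory of conformal maps and harmonic measure (Kellogg, Warschawski, Ahlfors, Beurling; see [GM05]), and our examples for (A) and (C) come from the usual planar ones. The threshold in (B) appears only in several variables.

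We do not use Bishop's equation. In Section 3 we extend Ahlfors' estimate of harmonic measure to graphs in $\C^n$ which are merely continuous. The proof deforms the cycle of integration of a kernel built from $\sum z_j^2$, a device familiar from the approximation theorem of Baouendi and Treves [BT81]. In Section 4 we treat boundary points with explicit discs which miss the manifold by an error of second order. Discs that are quadratic at a boundary point were already used in [Vu18]. Section 5 contains the counterexample for (B), and the main theorem is deduced in Section 6.

\section{Definitions and preliminaries}

We write $B(r)$ for the open ball of radius $r$ about $0$ in $\C^n$, and $e_1=(1,0,\dots,0)$. The letters $C,c$ denote positive constants which may change from line to line. For $0<\eta<1$ let
$$\Gamma_\eta:=\{te_1+t\xi:\ t\ge0,\ \xi\in\R^n,\ |\xi|\le\eta\}.$$
A domain $D\Subset M$ has {\it Lipschitz boundary} if near each boundary point, in some $C^1$ chart, it is the region above the graph of a Lipschitz function. We only use the resulting uniform interior cone condition.

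The first lemma passes from local to global estimates. Its last step is an observation of B{\l}ocki (see [SZ16, Lemma 2.3]).

\begin{lem}\label{global}
Let $E\subset\C^n$ be compact and nonempty, and let $\varphi(r)\ge r$ be a function on $(0,1]$ which tends to $0$ at $0$. Suppose that there are $R,r_0,C>0$ such that every $psh$ function $u$ on $\C^n$, with $u\le0$ on $E$ and $u\le1$ on $B(R)$, satisfies
$$u(p+z)\le C\varphi(|z|),\qquad p\in E,\ 0<|z|\le r_0.$$
Then $|V_E(z)-V_E(w)|\le C'\varphi(|z-w|)$ for $0<|z-w|\le1$.
\end{lem}

\begin{proof}
If $E$ were pluripolar, Josefson's theorem would give a $psh$ function $v\not\equiv-\infty$ on $\C^n$ with $v=-\infty$ on $E$ and $v\le0$ on $B(R)$. The hypothesis gives $1+v/N\le1/2$ on a fixed open set for all $N$, which is absurd. So $E$ is not pluripolar, and $V_E$ is locally bounded (see [Kl91]). The hypothesis now yields $V_E(p+\zeta)\le C'\varphi(|\zeta|)$ for $p\in E$ and $0<|\zeta|\le1$. If $u$ competes in the definition of $V_E$, then so does $u(\cdot+\zeta)-C'\varphi(|\zeta|)$. The assertion follows.
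\end{proof}

\begin{lem}\label{normal}
Let $M$ be generic of class $C^{1,\omega}$, and let $E=M$ as in {\rm(A)} or $E=\ove D$ as in {\rm(B)}. There are $\eta\in(0,1)$ and $R_0,C>0$ with the following property. For each $p\in E$ there are a complex affine map $A_p$ with $A_p(0)=p$ and $\|(DA_p)^{\pm1}\|\le C$, and a $C^1$ map $h:\{x\in\R^n:|x|\le R_0\}\to\R^n$, such that
$$h(0)=0,\qquad \|Dh(x)\|\le C\omega(|x|),$$
and $A_p(x+ih(x))\in E$ for all $x$ in case {\rm(A)}, and for $x\in\Gamma_\eta$ in case {\rm(B)}.
\end{lem}

\begin{proof}
Cover $E$ by finitely many sets $\psi(X)$, where $\psi$ is a $C^{1,\omega}$ parametrization defined near a compact set $X\subset\R^m$. There is $\eta<1/4$ such that, whenever $a\in X$ and $p=\psi(a)\in E$, some unit vector $v_1$ satisfies $\psi(a+tv_1+t\xi)\in E$ for $0\le t\le\eta$, $|\xi|\le2\eta$. Since $M$ is generic, we can complete $v_1$ to an orthonormal system $v_1,\dots,v_n$ whose image under $D\psi(a)$ is a basis of $\C^n$. The pair $(a,v_1)$ ranges in a compact set, so we can keep the determinant of this basis away from $0$. Put
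$$A_p(z)=p+\sum z_jD\psi(a)v_j,\qquad F(x)=A_p^{-1}\psi\Big(a+\sum x_jv_j\Big).$$
Then $F(0)=0$ and $\|DF(x)-\mathrm{id}\|\le C\omega(|x|)$. On a ball of uniform radius, $\re F$ therefore has a $C^1$ inverse $G$ with $|G(x)-x|\le\eta|x|/2$ and $\|DG\|\le2$. In particular $G$ maps points of $\Gamma_\eta$ into $\Gamma_{2\eta}$. Take $h=\im F\circ G$.
\end{proof}

We shall use three classical theorems.

\smallskip
\noindent{\it Ahlfors' estimate} [GM05, Ch.~IV, \S6]. Let $\Omega\subset\C$ be a Jordan domain, let $s\in\Omega$, and suppose that for $|s|<r<R$ the circle of radius $r$ about $0$ meets $\Omega$ in an arc of angle $\Theta(r)<2\pi$. Then the harmonic measure of $\partial\Omega\cap\{|\zeta|\ge R\}$ at $s$ is at most $C\exp\big(-\pi\int_{|s|}^R\frac{dr}{r\Theta(r)}\big)$, with $C$ absolute.

\smallskip
\noindent{\it Beurling's estimate} (from the projection theorem, [GM05, Ch.~III, \S9]). Let $v\le1$ be subharmonic near $\{|\zeta|\le R\}$, and let $v\le0$ on a compact set which meets every circle $|\zeta|=t$, $r\le t\le R$. Then $v(0)\le C(r/R)^{1/2}$, with $C$ absolute.

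\smallskip
\noindent{\it Bremermann's theorem} [Br56]. A continuous $psh$ function on a ball is, on compact subsets, a uniform limit of finite maxima of functions $c\log|P|$, where $c>0$ and $P$ is holomorphic. By Taylor expansion one may take the $P$ to be polynomials.

\section{Plurisubharmonic functions near a continuous graph}

\begin{thm}\label{graph}
Let $0<\theta_0<\pi/4$, let $\theta:[0,1]\to[0,\theta_0]$ be continuous and nondecreasing, and put
$$\varphi(r):=\exp\Big(-\int_r^1\frac{\pi}{\pi+2\theta(t)}\,\frac{dt}t\Big).$$
Let $h:\{x\in\R^n:|x|\le1\}\to\R^n$ be continuous, with $|h(x)|\le|x|\tan\theta(|x|)$. If $u\le1$ is $psh$ on $B(3)$ and $u(x+ih(x))\le0$ for $|x|\le1$, then
$$u(z)\le C\varphi(|z|),\qquad 0<|z|\le1,$$
where $C$ depends only on $\theta_0$.
\end{thm}

In this section $C$ depends only on $\theta_0$. Replacing $\theta$ by $\max(\theta,\delta)$ and letting $\delta\to0$, we may assume that $\theta>0$. We set $\theta(t)=\theta(1)$ for $t>1$. Note that $\varphi(r)$ increases and $\varphi(r)/r$ decreases, so that $\varphi(r)\ge r$.

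Let $Q(z)=\sum z_j^2$ and $\kappa=(\cos2\theta_0)^{-1/2}$. Suppose that $z=x+iy\ne0$ and $|y|=|x|\tan\vartheta$ with $0\le\vartheta\le\theta_0$. Then $\re Q(z)=|z|^2\cos2\vartheta$ and $|\im Q(z)|\le|z|^2\sin2\vartheta$. So the principal root $q=\sqrt Q$ is holomorphic near $z$, and
\begin{equation}\label{q}
|\arg q(z)|\le\vartheta,\qquad |z|/\kappa\le|q(z)|\le|z|.
\end{equation}

\subsection{Harmonic measure of a plane domain}
Consider the Jordan domain
$$\Omega:=\{re^{i\alpha}:\ 0<r<2,\ -\theta(\kappa r)<\alpha<\pi+\theta(\kappa r)\}.$$

\begin{lem}\label{weight}
There is a holomorphic function $\Phi$ on $\Omega$ such that $\re\Phi\ge0$ everywhere, $\re\Phi(s)\ge1$ for $|s|\ge1/(2\kappa)$, and $\re\Phi(s)\le C\varphi(|s|)$ for $|s|\le1$.
\end{lem}

\begin{proof}
Let $R=1/(72\kappa)$, let $H$ be the harmonic measure of $\partial\Omega\cap\{|s|\ge R\}$, and choose $\Phi$ with $\re\Phi=2H$. The upper bound follows from Ahlfors' estimate for $|s|<R$, and it is trivial for $|s|\ge R$. On $\Omega$ we have $|\arg(-is)|\le3\pi/4$, and $\cos(3\pi/8)>1/3$. So the maximum principle gives $1-H(s)\le3\sqrt R\,\re\,(-is)^{-1/2}$. This is at most $1/2$ when $|s|\ge36R$.
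\end{proof}

\subsection{An estimate for polynomials}

\begin{lem}\label{poly}
Suppose that $h$ is smooth, has compact support in $\{0<|x|<1\}$, and satisfies $|h(x)|<|x|\tan\theta(|x|)$ for $x\neq0$. Let $k>0$, and let $P$ be a polynomial with $|P|\le e^k$ on $B(2)$ and $|P(x+ih(x))|\le1$ for $|x|\le1/2$. Then $\log|P(z)|\le Ck\varphi(|z|)$ for $0<|z|\le1$.
\end{lem}

\begin{proof}
We denote by $A$ constants which depend only on $h$, $n$ and $\theta_0$.

{\it Step 1: reduction to one variable.} Write $P=\sum_jQ^jH_j$, where the polynomials $H_j$ are harmonic on $\R^n$, and put $\tilde P(s,z)=\sum_js^{2j}H_j(z)$. For $s\in\C$, the function $\xi\mapsto\tilde P(s,s\xi)$ is harmonic on $\R^n$ and equals $P(s\xi)$ on the unit sphere $S\subset\R^n$. By Poisson's formula,
\begin{equation}\label{poisson}
p(s):=\tilde P(s,s\xi)=\int_SP(sw)\,\Pi(\xi,w)\,dS(w),
\end{equation}
where
$$\Pi(\xi,w)=\frac{1-Q(\xi)}{|S|\,\big(1-2\sum\xi_jw_j+Q(\xi)\big)^{n/2}}.$$
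(For $n=1$, $dS$ is counting measure.) The kernel $\Pi$ is holomorphic near the set $\{|\xi|\le1/(3\kappa),\ |w|\le\kappa\}\subset\C^n\times\C^n$. So \eqref{poisson} holds for complex $\xi$ with $|\xi|\le1/(3\kappa)$. Fix such a $\xi$. Then $|p(s)|\le Ae^k$ for $|s|\le1$.

{\it Step 2: deformation of the cycle.} Let $0<|s_0|\le1/2$ and $\pi/4\le\arg s_0\le3\pi/4$, and put $g(s)=e^{-k\Phi(s)}/(s-s_0)$. The closed upper half of the unit disc lies in $\Omega\cup\{0\}$, and $g$ is bounded near $0$. Denote the upper unit semicircle by $\T^+$. Cauchy's formula gives
$$2\pi i\,p(s_0)e^{-k\Phi(s_0)}=\int_{\T^+}pg\,ds+\sum_\pm\int_0^1p(\pm t)g(\pm t)\,dt.$$
The first integral is bounded by $A$, since $\re\Phi\ge1$ on $\T^+$. By \eqref{poisson} and polar coordinates, the other two are the integrals over the real unit ball of the forms
$$\alpha_\pm=P(z)\,\Pi\Big(\xi,\pm\frac z{q(z)}\Big)\,g(\pm q(z))\,q(z)^{1-n}\,dz_1\wedge\dots\wedge dz_n.$$
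Let $z=x+i\lambda h(x)$ with $0<|x|\le1$ and $0\le\lambda\le1$. By \eqref{q},
$$|z/q(z)|\le\kappa,\qquad \pm q(z)\in\Omega,\qquad |\pm q(z)-s_0|\ge|s_0|\sin(\pi/4-\theta_0).$$
So $\alpha_\pm$ is holomorphic, and hence closed, near all these points. The deformation is supported away from $x=0$ and from $|x|=1$. By Stokes' theorem we may therefore integrate over the graph of $h$ instead.

On the graph we have $|Pe^{-k\Phi(\pm q)}|\le1$. Indeed, $|P|\le1$ if $|x|\le1/2$, and $\re\Phi(\pm q)\ge1$ otherwise. Since $|x|^{1-n}$ is integrable, we obtain
\begin{equation}\label{sector}
|s_0\,p(s_0)|\le A\exp\big(Ck\varphi(|s_0|)\big).
\end{equation}
Replacing $\xi$ by $-\xi$ gives the same bound at $-s_0$.

{\it Step 3: conclusion.} Fix $0<r\le1/2$. We have $\varphi(t)\le\varphi(r)(1+t/r)$ and $\varphi(1/2)\ge1/2$. So \eqref{sector} and the bound $|p|\le Ae^k$ give
$$\log|s\,p(s)/A|\le Ck\varphi(r)\big(1\pm\sqrt2\,\re s/r\big)$$
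on the boundary of the sector $\{|s|<1/2,\ |\arg(\pm s)|<\pi/4\}$. By the maximum principle this also holds inside. Together with \eqref{sector}, it shows that
$$|\tilde P(s,z)|\le Ar^{-1}e^{Ck\varphi(r)}\qquad\text{for }|s|=r,\ |z|\le r/(3\kappa).$$
The same bound then holds for $|s|\le r$. Taking $s^2=Q(z)$, we get it for $|P(z)|$. Apply this to $P^N$ and $Nk$, take $N$-th roots, and let $N\to\infty$. The factor $A/r$ disappears, and $\log|P(z)|\le Ck\varphi(r)$ for $|z|\le r/(3\kappa)$. This proves the lemma for $|z|\le1/(6\kappa)$. For larger $|z|$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Fix $\eps>0$. By convolution of $\max(u,0)$ we find a continuous $psh$ function $v$ on $B(5/2)$ with $u\le v\le1$, and with $v<\eps$ on the graph of $h$.

For $\delta>0$, mollify the map $(1-\delta/|h|)^+h$ at a scale on which $h$ oscillates by less than $\delta/2$. Multiply the result by a cut-off function which equals $1$ on $\{|x|\le1/2\}$ and is supported in $\{|x|<3/4\}$. We obtain a smooth map $\tilde h$ with $|\tilde h|\le(|h|-\delta/2)^+$, so Lemma \ref{poly} applies to $\tilde h$. If $\delta$ is small, then $v(x+i\tilde h(x))<\eps$ for $|x|\le1/2$.

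By Bremermann's theorem, $v-2\eps$ is within $\eps$ of some function $\max_jk_j^{-1}\log|P_j|$ on $B(2)$. Each pair $(P_j,k_j)$ satisfies the hypotheses of Lemma \ref{poly}. Hence $u(z)\le3\eps+C\varphi(|z|)$, and we let $\eps\to0$.
\end{proof}

\section{Analytic discs almost attached to a cone}

\begin{thm}\label{cone}
For each $\eta\in(0,1)$ there are $\eps_0,C>0$ with the following property. Let $\eps:(0,1]\to(0,\eps_0]$ be nondecreasing, and let $h:\{x\in\R^n:|x|\le1\}\to\R^n$ be of class $C^1$, with $h(0)=0$ and $\|Dh(x)\|\le\eps(|x|)$ for $x\neq0$. If $u\le1$ is $psh$ on $B(3)$ and $u(x+ih(x))\le0$ for $x\in\Gamma_\eta$, $|x|\le1$, then
$$u(z)\le C|z|^{1/2}\exp\Big(C\int_{|z|}^1\eps(t)^2\frac{dt}t\Big),\qquad0<|z|\le1.$$
\end{thm}

We first regularize $\eps$. Put $\eps(t)=\eps(1)$ for $t>1$, and let $\tilde\eps(t)=\sup_{\lambda\ge1}\lambda^{-1/4}\eps(\lambda t)$. This function is nondecreasing and $\eps\le\tilde\eps\le\eps_0$. By monotonicity,
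$\tilde\eps(t)^2\le\frac12t^{1/2}\int_t^\infty\eps(s)^2s^{-3/2}ds$. Fubini's theorem then gives
$$\int_r^1\tilde\eps(t)^2\frac{dt}t\le\int_r^1\eps(t)^2\frac{dt}t+2\eps_0^2.$$
So we may replace $\eps$ by $\tilde\eps$ and assume that
\begin{equation}\label{slow}
\eps(\lambda t)\le\lambda^{1/4}\eps(t),\qquad\lambda\ge1,\ t>0.
\end{equation}

\begin{lem}\label{disc}
Let $0<\rho<1$. There is a continuous map $S:\{\im\zeta\ge0\}\to\C^n$, holomorphic in the interior, such that $|S(\zeta)|\le C\eps(|\zeta|^2+\rho)$ with $C$ absolute, and
$$\im S(\xi)=h(te_1)/t\qquad\text{for }\xi\in\R,\ t=\xi^2+\rho\le1.$$
\end{lem}

\begin{proof}
Let $H(\xi)=h(te_1)/t$ with $t=\min(1,\xi^2+\rho)$. This function is even, Lipschitz, and constant near infinity. So its Schwarz integral
$$S(\zeta)=\frac{2\zeta}\pi\int_0^\infty\frac{H(\xi)}{\xi^2-\zeta^2}\,d\xi$$
is continuous up to $\R$, where its imaginary part is $H$. Put $b=|\zeta|$. The Schwarz integral of the constant $1$ is $i$, and $|\xi^2-\zeta^2|\ge|\xi^2-b^2|$. Therefore
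$$|S(\zeta)|\le|H(b)|+\frac2\pi\int_0^\infty\frac{|H(\lambda b)-H(b)|}{|\lambda^2-1|}\,d\lambda.$$
We have $|H(b)|\le\eps(b^2+\rho)$ and $|\xi H'(\xi)|\le4\eps(\xi^2+\rho)$. By \eqref{slow}, the numerator above is at most $4\eps(b^2+\rho)\max(1,\sqrt\lambda)\,|\log\lambda|$. The resulting integral converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
We may assume that $u\ge0$ and $\eps_0\le1/4$. Put $\mu(r)=\max_{|z|\le r}u(z)$. Constants $C$ depend only on $\eta$.

Let $0<t\le1/4$ and $|x-te_1|\le\eta t/2$. The real ball of radius $\eta t/4$ about $x$ lies in $\Gamma_\eta$, and $h$ is $\eps(2t)$-Lipschitz on it. The complex ball of radius $3\eta t/4$ about $x+ih(x)$ lies in $B(3t)$. We rescale and apply Theorem \ref{graph} with $\theta_0=1/4$ and $\theta\equiv\eps(2t)$. Since $\pi/(\pi+2\theta)\ge1-\theta$, we get
\begin{equation}\label{trans}
u(x+iy)\le C\delta^{1-\eps(2t)}\mu(3t)\qquad\text{if }|y-h(x)|\le\delta t,\ 0<\delta\le\eta/4.
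\end{equation}

Let $\ell$ be a large constant, let $|z|\le r\le1/(32\ell)$, and put $\rho=\ell r$. On the half-disc $\{|\zeta|\le1/4,\ \im\zeta\ge0\}$ consider
$$f(\zeta)=z+(\zeta^2+\rho)\big(e_1+S(\zeta)\big).$$
Then $f(i\sqrt\rho)=z$, and $f$ takes values in $B(1)$ if $\eps_0$ is small. For real $\xi$ write $t=\xi^2+\rho$ and $f(\xi)=x+iy$. Then $y=\im z+h(te_1)$, and so
$$|x-te_1|\le r+Ct\eps(t),\qquad|y-h(x)|\le r+\eps(2t)|x-te_1|\le\delta t,$$
where $\delta=2r/t+C\eps(t)^2$. Since $r/t\le1/\ell$, we can apply \eqref{trans} if $\ell$ is large and $\eps_0$ is small. We have $\eps(2t)\le\min(1/4,2\eps(t))$, and $s^{-4s}$ is bounded on $(0,1]$. Hence
$$u(f(\xi))\le C\big((r/t)^{3/4}+\eps(t)^2\big)\mu(3t).$$
The harmonic measure of the semicircle at $i\sqrt\rho$ is at most $C\sqrt\rho$. On the diameter, harmonic measure is dominated by that of the half-plane, namely $\sqrt\rho\,d\xi/(\pi t)$. As $u\circ f$ is subharmonic,
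\begin{equation}\label{rec}
\mu(r)\le C\sqrt{\ell r}\,\Big(1+\int_0^{1/4}\Big(\Big(\frac rt\Big)^{3/4}+\eps(t)^2\Big)\frac{\mu(3t)}t\,d\xi\Big).
\end{equation}

Put $F(s)=\exp\big(A\int_s^1\eps(t)^2dt/t\big)$. We claim that $\mu(s)\le N\sqrt sF(s)$ on $(0,1]$ for suitable $A$ and $N$. This is trivial for $s\ge1/(32\ell)$ if $N\ge\sqrt{32\ell}$. Suppose that it holds on $[2r,1]$, and insert it in \eqref{rec}. We have
$$\int_0^{1/4}\Big(\frac rt\Big)^{3/4}\frac{F(t)}{\sqrt t}\,d\xi\le C\ell^{-3/4}F(r).$$
For the other term we split at $\xi=\sqrt\rho$. Beyond that point $d\xi/\sqrt t\le dt/t$, so
$$\int_0^{1/4}\eps(t)^2\frac{F(t)}{\sqrt t}\,d\xi\le\eps_0^2F(r)+\int_r^1\eps(t)^2F(t)\frac{dt}t\le\Big(\eps_0^2+\frac1A\Big)F(r).$$
Consequently
$$\mu(r)\le C\sqrt\ell\,\Big(\frac1N+\ell^{-3/4}+\eps_0^2+\frac1A\Big)\,N\sqrt rF(r).$$
Choose first $\ell$, and then $\eps_0$, $A$ and $N$, so that the factor in front of $N\sqrt rF(r)$ is at most $1$. The claim follows by induction on dyadic intervals.
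\end{proof}

\section{A surface on which the exponent $1/2$ fails}

\begin{thm}\label{example}
Let $\omega$ be a modulus with $\int_0^1\omega(t)^2dt/t=\infty$. There exist, each near the origin,
\begin{itemize}
\item a $C^{1,\omega}$ map $\Psi:\R^2\to\C^2$ with $\Psi(x)=x+o(|x|)$,
\item a real $C^1$ function $g$ of one variable with $g(0)=0$,
\item a $psh$ function $u$ on $\C^2$,
\end{itemize}
such that $u(\Psi(x))\le0$ for $x_1\ge g(x_2)$, and $u(-r,0)/\sqrt r\to+\infty$ as $r\to0^+$.
\end{thm}

We perturb the function $U_0(z):=|\im\sqrt{z_1}|$. It is the maximum of two branches of $\re\sqrt{-z_1}$, both of which vanish when $z_1>0$. We construct an oscillating surface on which both branches of a function of slower decay are nonpositive. This works in a thin neighborhood of the complex directions of the domain. We then complete the function to a full neighborhood of $0$.

\subsection{Auxiliary functions}
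For $t\le0$ put
$$I(t)=1+\int_t^0\omega(e^s)^2ds,\qquad a(t)=\omega(e^t)I(t)^{-1/2},$$
and let $a(t)=a(0)$ for $t>0$. The function $a$ is nondecreasing, $a(-\infty)=0$, and $\log a$ is Lipschitz because $\omega$ is concave. Moreover $\int_t^0a^2=\log I(t)\to\infty$ as $t\to-\infty$. Define
$$b(t)=\int_\R e^{-|t-s|/2}da(s),\qquad\beta(\tau)=\int_\R\Big(1+\tanh\frac{\tau-s}4\Big)da(s),$$
$$\eps(\tau)=\frac1{\sqrt\pi}\int_\R e^{-(\tau-s)^2}a(s)\,ds,\qquad\Lambda(\tau)=1+\int_\tau^0\eps(s)^2ds.$$
The functions $\beta,\eps,\Lambda$ are holomorphic for $|\im\tau|<2\pi$ and real on $\R$. Let $t=\re\tau$ and $|\im\tau|\le4$. From $a(s)\le e^{C|s-t|}a(t)$ and $|a(s)-a(t)|\le e^{|s-t|/2}b(t)$ we get
\begin{equation}\label{aux}
\begin{gathered}
|\eps^{(j)}(\tau)|\le Ca(t)\quad(0\le j\le2),\qquad|\eps(\tau)-\eps(t)|\le Cb(t),\\
|\Lambda(\tau)-\Lambda(t)|\le Ca(t)^2.
\end{gathered}
\end{equation}
Monotonicity gives $\eps(t)\ge a(t)/2$. So $\Lambda(t)$ is comparable to $1+\log I(t)$ for $t\le0$. As $t\to-\infty$ we therefore have
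\begin{equation}\label{Lam}
\Lambda(t)\to\infty,\qquad\Lambda'(t)\to0,\qquad a(t)\Lambda(t)\le C\omega(e^t).
\end{equation}
Also $\beta(\tau)\to0$ uniformly as $t\to-\infty$. Finally, the identity $\im\tanh(x+iy)=\sin2y/(\cosh2x+\cos2y)$ gives
\begin{equation}\label{beta}
\pm\im\beta(\tau)\ge c\,b(t)\qquad\text{if }2\le\pm\im\tau\le4.
\end{equation}

\subsection{Construction of the surface}
Let $A$ be a large constant, to be fixed in Lemma \ref{sheets}. Let $\chi$ be smooth, supported in $(-2,2)$, and equal to $1$ on $[-1,1]$. For $x_1\le0$ put $\Psi(x)=x$. For $0<x_1<1$ put
$$t=\log x_1,\qquad\xi=\frac{x_2}{x_1\Lambda(t)},$$
$$\vartheta=-\chi(\xi)\,\xi\,\eps(t)\cosh\pi\,\cos t,\qquad\nu=A\chi(\xi)\,\eps(t)\sin t,$$
$$\Psi(x)=x_1e^{i\vartheta}\big(1,\ \Lambda(t)(\xi+i\nu)\big).$$
The map $F=\Psi-\mathrm{id}$ vanishes for $|\xi|\ge2$. For $|\xi|\le2$, the derivatives of $t$ and $\xi$ of order $j=1,2$ are $O(x_1^{-j})$. So \eqref{aux} and \eqref{Lam} give
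$$\|D^jF(x)\|\le C_A\,x_1^{1-j}a(t)\Lambda(t)\le C_A'\,x_1^{1-j}\omega(x_1),\qquad j=0,1,2.$$
Hence $F$ is of class $C^1$, with $DF=0$ on $\{x_1\le0\}$. It is of class $C^{1,\omega}$ as well. Indeed, let $|x-x'|=d$. If $\max(x_1,x_1')\le2d$, use the bound for $j=1$. Otherwise the segment $[x,x']$ lies in $\{x_1\ge d\}$, where $\|D^2F\|\le C_A'\omega(d)/d$.

As $x_1\to0^+$, the function $x_1\Lambda(\log x_1)$ tends to $0$ and its derivative tends to $+\infty$. Its inverse therefore extends to an even $C^1$ function $g$ near $0$, with $g(0)=g'(0)=0$. Let $E$ be the image under $\Psi$ of a small neighborhood of $0$ in $\{x_1\ge g(x_2)\}$. The points of $E\setminus\{0\}$ correspond to $x_1>0$, $|\xi|\le1$.

\subsection{The two branches}
For small $z_1\ne0$, let $\tau$ be any number with $e^\tau=-z_1$ and $|\im\tau|<4$, and let $t=\re\tau$. Put $\sigma=z_2/(z_1\Lambda(\tau))$ and
$$T=\tau+\Lambda(\tau)+i\sigma\eps(\tau)\cos\tau+\frac A{4\cosh\pi}\,\eps(\tau)^2\sin2\tau+A\beta(\tau).$$
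Each branch of $T$ is a holomorphic function of $z$.

\begin{lem}\label{sheets}
If $A$ is large enough, then $\re e^{T/2}\le0$ for both branches at every point of $E\setminus\{0\}$ near $0$.
\end{lem}

\begin{proof}
We work where $Aa(t)\le1$, so that the constants below do not depend on $A$. Write $\eps,a,b$ for the values of these functions at $t$. At the point $\Psi(x)$ the two branches are given by $\tau=t+i\vartheta\pm i\pi$. By \eqref{aux},
$$\sigma=\xi+i\nu+O(a^2),\qquad\eps(\tau)=\eps+O(b),\qquad\im\Lambda(\tau)=O(a^2).$$
Since $\vartheta=O(a)$, we have $\cos\tau=\cosh\pi\cos t\mp i\sinh\pi\sin t+O(a)$. By the definitions of $\vartheta$ and $\nu$,
$$\im\big(i\sigma\eps(\tau)\cos\tau\big)=-\vartheta\pm A\eps^2\sinh\pi\,\sin^2t+O(a^2+b).$$
In the same way,
$$\im\Big(\frac A{4\cosh\pi}\,\eps(\tau)^2\sin2\tau\Big)=\pm\frac A2\,\eps^2\sinh\pi\,\cos2t+O\big(Aa(a^2+b)\big).$$
We add these terms. The first order term $\vartheta$ cancels, and $\sin^2t+\frac12\cos2t=\frac12$. Using \eqref{beta}, we find
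$$\pm\im T\ge\pi+\frac A2\,\eps^2\sinh\pi+cAb-C(a^2+b).$$
Since $\eps\ge a/2$, this is at least $\pi$ when $A$ is large. With $A$ fixed, $\pm\im T\to\pi$ as $t\to-\infty$. Hence $\cos(\im T/2)\le0$ near the origin.
\end{proof}

Fix such an $A$. Let $C_0$ be a constant, to be chosen below, and let $r_0$ be small. On
$$G:=\{0<|z_1|<r_0,\ |z_2|<2C_0|z_1|\Lambda(\log|z_1|)\}$$
let $U$ be the maximum of $0$ and of all branches of $\re e^{T/2}$. The function $\sigma$ is bounded on $G$, so $e^{T/2}=e^{\Lambda(t)/2}e^{\tau/2}(1+o(1))$ as $z\to0$. In particular a branch is negative when $|\im\tau|$ is close to $4$. Therefore $U$ is continuous and $psh$ on $G$. It extends continuously to $\ove G\setminus\{0\}$, it vanishes on $E\cap G$, and
\begin{equation}\label{U}
U(z)=e^{\Lambda(\log|z_1|)/2}\big(U_0(z)+o(|z_1|^{1/2})\big).
\end{equation}
Thus $U(-r,0)/\sqrt r\to\infty$. On the other hand $U(z)\to0$ as $z\to0$, since $\Lambda(t)=o(|t|)$.

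\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{example}]
{\it Step 1: the flat model.} Write $\|w\|=\max(|w_1|,|w_2|)$. The function $w_1^{-2}\sin^4(\sqrt{w_1}/8)$ is entire and does not vanish at $0$. For a small $c>0$, the $psh$ function $W(w)=\log|c\,w_2w_1^{-2}\sin^4(\sqrt{w_1}/8)|$ satisfies
\begin{equation}\label{W}
W(w)\le\frac12U_0(w)+\log\frac{|w_2|}{(1+|w_1|)^2}.
\end{equation}
Choose $k\ge1$, and then $C_0\ge8k$, so that $W\ge1$ on $\{k\le|w_2|\le2k,\ |w_1|\le2k/C_0\}$. For $w\neq0$ with $|w_2|\ge C_0|w_1|$, let $\lambda=\lambda(w)$ be the integer power of $2$ with $k\le|w_2|/\lambda<2k$. Then $\|w/\lambda\|<2k$ and
\begin{equation}\label{dom1}
\sqrt\lambda\,W(w/\lambda)\ge\big(|w_2|/2k\big)^{1/2}\ge2|w_1|^{1/2}\ge U_0(w)+|w_1|^{1/2}.
\end{equation}
Fix $K\ge eC_0^2$ with $\log K\le\frac14(K/2k)^{1/2}$. For $\|w\|=K$, the inequalities \eqref{W} and \eqref{dom1} give
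\begin{equation}\label{dom2}
\begin{aligned}
W(w)&\le U_0(w)-1&&\text{if }|w_2|\le C_0|w_1|,\\
W(w)&\le\tfrac12(K/2k)^{1/2}\le\sqrt\lambda\,W(w/\lambda)-1&&\text{if }|w_2|\ge C_0|w_1|.
\end{aligned}
\end{equation}

{\it Step 2: rescaling.} For $\rho=2^{-j}$, with $j\ge j_0$ and $j_0$ large, put
$$\delta_\rho w=\big(\rho w_1,\ \rho\Lambda(\log\rho)w_2\big),\qquad\gamma(\rho)=\sqrt\rho\,e^{\Lambda(\log\rho)/2}.$$
Define $W_\rho=\gamma(\rho)\,W\circ\delta_\rho^{-1}$ on the bidisc $G_\rho=\delta_\rho\{\|w\|<K\}$. These bidiscs shrink to $0$, and $\gamma(\rho)\to0$. Below, $o(1)$ refers to $\rho\to0$.

Suppose that $\delta_\rho w\in E\cap G_\rho$ and $w\neq0$. Then $\arg w_1=o(1)$. Since $\Lambda'\to0$, we also have
$$|w_2|\le2|w_1|\,\frac{\Lambda(\log\rho+\log|w_1|)}{\Lambda(\log\rho)}\le2|w_1|+o(1),$$
uniformly in $w$. So \eqref{W} gives $e^{W(w)}\le\frac12+o(1)$. Hence $W_\rho\le0$ on $E\cap G_\rho$ if $j_0$ is large.

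Using $\Lambda'\to0$ again, together with \eqref{U}, we have
\begin{equation}\label{lim}
\frac{U(\delta_\rho w)}{\gamma(\rho)}=U_0(w)+o(1),\qquad\frac{W_{\lambda\rho}(\delta_\rho w)}{\gamma(\rho)}=\sqrt\lambda\,W(w/\lambda)+o(1).
\end{equation}
The first relation is uniform for $w$ in a compact subset of $\{w_1\ne0\}$ with $\delta_\rho w\in\ove G$. In the second, $\lambda=\lambda(w)$. It is uniform on compact subsets of $\{w\ne0:|w_2|\ge C_0|w_1|\}$, and there $\delta_\rho w\in G_{\lambda\rho}$ for small $\rho$.

{\it Step 3: the maximum.} For $z\ne0$ near $0$, let $u(z)$ be the maximum of those functions $U$, $W_\rho$ whose domain $G$, $G_\rho$ contains $z$. Locally this is a finite, nonempty family. To see that $u$ is $psh$, it suffices to check the following. At each boundary point $z\neq0$ of one of the domains, close enough to $0$, the corresponding function is strictly smaller than another one whose domain contains $z$.

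If $z\in\partial G_\rho$, then $\rho$ is small and $z=\delta_\rho w$ with $\|w\|=K$. By \eqref{dom2} and \eqref{lim}, either $z\in G$ and $W_\rho(z)<U(z)$, or $z\in G_{\lambda\rho}$ and $W_\rho(z)<W_{\lambda\rho}(z)$. If $z\in\partial G$, write $z=\delta_\rho w$ with $1\le|w_1|\le2$. Then $|w_2|=(2C_0+o(1))|w_1|$. By \eqref{dom1} and \eqref{lim}, $z\in G_{\lambda\rho}$ and $U(z)<W_{\lambda\rho}(z)$.

So $u$ is $psh$ in a punctured neighborhood of $0$, and $u\le0$ on $E$ there. We have $W_\rho\le C\gamma(\rho)$, each $W_\rho$ tends to $-\infty$ at $0$, and $U$ tends to $0$. Hence $\limsup_{z\to0}u(z)\le0$, and $u$ extends to a $psh$ function with $u(0)\le0$. Finally, $u(-r,0)\ge U(-r,0)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The upper bounds}
Let $E=M$ or $E=\ove D$, and let $u$ be $psh$, with $u\le0$ on $E$ and $u\le1$ on a large ball. By Lemma \ref{global}, it suffices to estimate $u(p+z)$ uniformly in $p\in E$.

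For (A) and (B), take $A_p$ and $h$ from Lemma \ref{normal}. For a small fixed $R$, consider the function $u(A_p(Rz))$ and the map $h(Rx)/R$, whose derivative is bounded by $C\omega(R|x|)$. In case (A), apply Theorem \ref{graph} with $\theta(t)=C\omega(Rt)\le1/2$. Since $\varphi(r)\le r\exp\int_r^1\theta(t)\,dt/t$, we obtain \eqref{A}. In case (B), Theorem \ref{cone} with $\eps(t)=C\omega(Rt)\le\eps_0$ gives \eqref{B}. Here we use that multiplying $r$ by a constant changes the right-hand sides of \eqref{A} and \eqref{B} by a bounded factor.

In case (C), the slice $y''=\mathrm{const}$ through a point $p\in M$ is an $L$-Lipschitz graph over a ball of $\R^n$. By compactness, finitely many coordinate systems suffice, and the radius of the ball can be taken independent of $p$. Apply Theorem \ref{graph} with $\theta\equiv\arctan L<\pi/4$.

It remains to treat $m=2n-1$ in (B). The complex tangent space is then a real hyperplane of $T_pM$, and we may tilt the axis of the interior cone away from it. So there are $\eta,R>0$ and, for each $p\in\ove D$, a unit vector $v\in T_pM$ such that $\operatorname{dist}(iv,T_pM)\ge\eta$ and
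$$M\cap\{p+tv+t\xi:\ 0<t\le R,\ \xi\in\C^n,\ |\xi|\le\eta\}\subset\ove D.$$
Let $C|z|\le t\le R$, with $C$ large and $R$ small. The arc $\{p+z+te^{i\alpha}v:|\alpha|\le\eta/2\}$ lies in this cone. Since $M$ is of class $C^1$, its endpoints lie on opposite sides of $M$. So the arc meets $\ove D$. Beurling's estimate for $\zeta\mapsto u(p+z+\zeta v)$ gives $u(p+z)\le C|z|^{1/2}$.

\subsection{Sharpness in (A) and (C)}
Suppose that $\int_0^1\omega(t)\,dt/t=\infty$. The function $f(x)=\int_0^{|x|}\omega(t)\,dt$ is convex and of class $C^{1,\omega}$, and $f(x)\ge|x|\omega(|x|)/2$. Let $k=m-n+1$, and let $\Sigma$ be the image of the sphere $\{|z+ie_1|=1\}\subset\C^k$ under the map $z\mapsto z-if(x_1)e_1$. Let $\T$ be the unit circle. Then $M=\Sigma\times\T^{n-k}$ is a compact generic $C^{1,\omega}$ manifold of dimension $m$. Its projection to the $z_1$-plane contains $0$ and lies in a convex set
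$$K=\{|\zeta|\le R,\ \im\zeta\le-f(\re\zeta)\}.$$
Hence $V_M(z)\ge V_K(z_1)$.

Near $K$ we have $V_K(\zeta)\ge c\operatorname{dist}(\zeta,K)$. To see this, enclose $K$ in a square of fixed size, one side of which is centered at the point $\zeta'\in K$ nearest to $\zeta$ and is perpendicular to $\zeta-\zeta'$. Then apply Hopf's lemma to the Green function of the square. It follows that $V_K(x)\ge c|x|\omega(|x|)$ for small real $x$. As $V_K$ is positive and harmonic in the upper half-plane,
$$\frac{V_K(iy)}y\ge\frac1\pi\int_\R\frac{V_K(x)}{x^2+y^2}\,dx\longrightarrow\infty\qquad(y\to0^+).$$
So $V_M$ is not Lipschitz.

For (C), let $\gamma$ be a convex Jordan curve which coincides with $y=-L|x|$ near $0$ and is smooth elsewhere. Then $M=\gamma\times\T^{n-1}$ is an $L$-Lipschitz generic manifold, and $V_M(z)\ge V_\gamma(z_1)$. The exterior angle of $\gamma$ at $0$ is $\pi+2\arctan L$. Straightening it by a power map and applying Hopf's lemma, we get $V_\gamma(iy)\ge c\,y^{\pi/(\pi+2\arctan L)}$ for small $y>0$.

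\subsection{Sharpness in (B)}
Suppose that $m\le2n-2$ and $\int_0^1\omega(t)^2dt/t=\infty$. Take $\Psi$, $g$ and $u$ from Theorem \ref{example}, and regard $u$ as a function of $z\in\C^n$ which depends only on $(z_1,z_2)$. It is $psh$ and bounded above on some ball $B(3r_1)$. The map $\Psi\times\mathrm{id}$ sends a neighborhood of $0$ in
$$\R^2\times\R^{2n-m-2}\times\C^{m-n}\simeq\R^m$$
onto a generic $C^{1,\omega}$ submanifold $M\subset\C^n$. Take a small ball in $\{x_1>0\}\subset\R^m$ with $0$ on its boundary. Apply to it the $C^1$ diffeomorphism $x\mapsto x+g(x_2)e_1$, and then $\Psi\times\mathrm{id}$. We obtain a domain $D\Subset M$ with $C^1$ boundary such that $0\in\partial D$, $\ove D\subset B(r_1)$, and $u\le0$ on $\ove D$.

Choose $c>0$ with $cu\le\log2$ on $B(3r_1)$. The function equal to $\max\big(cu,\log(|z|/r_1)\big)$ on $B(3r_1)$, and to $\log(|z|/r_1)$ elsewhere, belongs to $\mathcal L(\C^n)$ and is nonpositive on $\ove D$. Hence $V_{\ove D}(-re_1)/\sqrt r\to\infty$, while $V_{\ove D}(0)=0$. This completes the proof of the main theorem. \qed

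\section{Open problems}

In the example of Section 5 the manifold is of class $C^{1,\omega}$, but the boundary of $D$ is only of class $C^1$. Suppose that $\partial D$ is also required to be of class $C^{1,\omega}$, with the same $\omega$, and that the codimension is at least two. The main theorem shows that $\int_0^1\omega(t)^2dt/t<\infty$ is still sufficient for the order $1/2$, and that some condition on $\omega$ is needed. We have not determined the exact condition in this smaller class.

We also do not know the best H\"older exponent for a Lipschitz domain in an $L$-Lipschitz generic manifold.

\end{document}
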